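# Cubical normalization without stabilized neutrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sterling and Angiuli proved normalization for Cartesian cubical type theory with Π, Σ, path and glue types and the circle. We give an elementary proof of their theorem. Semantic values form plain sets on which substitutions do not act. Neutral forms are the ordinary ones, and normal forms are finite trees compared literally.

## 1. Introduction

### Previous work

Sterling and Angiuli [1] proved that this theory has a sound and complete normalization function, unique normal forms, decidable equality and injective type constructors. Their main obstacle is that neutral terms are not stable under interval substitution: $p@i$ is neutral, but $p@0$ is not.

They therefore *stabilize* each neutral by attaching semantic data wherever it stops being neutral. Their normal forms are a quotient inductive type. Their model lives in a glued topos and uses modalities, realignment of universes, and the tininess of the interval.

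Sterling's thesis [2] elaborates this proof and treats universes. Bocquet, Kaposi and Sattler [3] indicate how to recast it using relative induction principles. Huang [4] writes out its normal forms in traditional notation. We know of no earlier proof that avoids stabilization.

### The result

A *world* is a context without cofibration hypotheses (an "atomic context" in [1]). Section 4 defines β-normal, η-long forms in worlds.

**Theorem.**

1. In a world, every type and every term has exactly one normal form, written $\mathrm{nf}$.
2. In a world, two types, or two terms of the same type, are judgmentally equal if and only if their normal forms are identical. Thus $\mathrm{nf}$ is a bijection from equality classes onto normal forms.
3. The function $\mathrm{nf}$ is computable. In every context, judgmental equality is decidable and $\Pi$, $\Sigma$ and $\mathrm{Path}$ are injective.

This is the main theorem of [1] with its corollaries. What is new is the proof and its unquotiented language of normal forms. The proof rests on three observations.

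- The theory has no universes, so the possible values of a term can be defined by recursion on its type.
- Substitutions need not act on values. We bind each variable to a *thunk*, which supplies a value for every renaming. No compatibility among these values is required.
- Reification need not look where a neutral becomes unstable. The term $p@i$ is already determined at $i=0,1$, and $\mathrm{unglue}\,g$ is already determined where the glue type collapses. We omit these places instead of attaching data to them.

None of the machinery of [1] listed above is then needed. The first observation is essential to this argument, so we make no claim about the extension to universes in [2].

### Credits

Reflection and reification come from normalization by evaluation [8]. The model over equality classes follows [9, 10], and the uniqueness induction follows [11]. Thunks are borrowed from call-by-name forcing [7]. Kan operations as structure on families follow [6, 12]. The category of worlds and the algorithm by enumeration are as in [1].

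## 2. The theory

Contexts are built by the extensions $\Gamma,x{:}A$ and $\Gamma,i$ and $\Gamma,\varphi$. Everything is taken modulo judgmental equality, and an *expression* is a raw representative. A term always comes with its context and type. Variables are identified by position, and weakening is usually silent.

Each operation has the parameters of its type as implicit arguments. For example, $p@r$ has both endpoints as arguments. The syntax is the initial model of the rules below [13]. The same rules are presented in [1] by a locally Cartesian closed category, with [14] cited for adequacy.

**Cofibrations.** Dimensions $r,s$ include $0$, $1$ and the dimension variables. Cofibrations are formed by $r=s$, $\wedge$, $\vee$ and $\forall i$, with the usual logical rules. The cofibration $r=s$ holds exactly when $r$ and $s$ are equal. Cofibrations that entail each other are equal. Put $\bot:=(0=1)$ and $\partial r:=(r=0)\vee(r=1)$. A cofibration *fails* if it does not hold.

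We include the quantifier elimination law
$$\forall i.(\varphi\vee\psi)=(\forall i.\varphi)\vee(\forall i.\psi).\tag{D}$$
It is not displayed in the signature of [1], but the decision procedure there uses it, and it is explicit in [4]. Part 1 of the theorem holds with or without it.

**Locality.** For each form of judgment, if $\varphi\vee\psi$ holds, then compatible elements under $\varphi$ and under $\psi$ have a unique common extension $[\varphi\mapsto\cdot,\ \psi\mapsto\cdot]$. If $\bot$ holds, there is exactly one element $[\,]$. We call these expressions *splits*.

**Types.**

- $\Pi_{x:A}B$ and $\Sigma_{x:A}B$ have the usual rules, including β and η.
- $\mathrm{Path}(i.A,a_0,a_1)$ has $\lambda i.t$ and $p@r$, with β, η and $p@\varepsilon=a_\varepsilon$ for $\varepsilon=0,1$.
- $\mathrm{Glue}(\varphi,B,A,e)$ takes a type $B$ and, under $\varphi$, a type $A$ and a term $e:\mathrm{Equiv}(A,B)$. Here $\mathrm{Equiv}$ is the type of functions with contractible fibres, and $e\,a$ abbreviates $(\mathrm{fst}\,e)\,a$. The term $\mathrm{glue}(a,b)$ takes $b:B$ and, under $\varphi$, a term $a:A$ with $e\,a=b$. We have $\mathrm{unglue}(\mathrm{glue}(a,b))=b$ and $g=\mathrm{glue}(g,\mathrm{unglue}\,g)$. Under $\varphi$,
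$$\mathrm{Glue}(\varphi,B,A,e)=A,\qquad \mathrm{glue}(a,b)=a,\qquad \mathrm{unglue}\,g=e\,g.$$
- $S^1$ has $\mathrm{base}$ and $\mathrm{loop}\,r$, which are equal under $\partial r$.

We call the rules so far *basic*.

**Kan operations.** Let $u:A$ be a term in $\Gamma,i,(i=r\vee\varphi)$. Then there is $\mathrm{hcom}_A^{r\to s}[\varphi](i.u):A$, equal to $u[s/i]$ under $r=s\vee\varphi$. For $A$ in $\Gamma,i$ and $a:A[r/i]$ there is $\mathrm{coe}_{i.A}^{r\to s}a:A[s/i]$, equal to $a$ under $r=s$. These two equalities are the *boundary equations*. Put
$$\mathrm{com}_{i.A}^{r\to s}[\varphi](i.u):=\mathrm{hcom}_{A[s/i]}^{r\to s}[\varphi](i.\,\mathrm{coe}_{i.A}^{i\to s}u).$$

Coercion in $S^1$ is the identity. For Π, Σ, Path and Glue, each Kan operation has a computation rule. We use only the fact that these rules are correct definitions:

> **(K)** Each right-hand side is built from basic operations and the Kan operations of the component types. By the basic rules and the boundary equations of the components, it is well typed and satisfies its own boundary equation. For $\mathrm{Glue}(\varphi,B,A,e)$, the same rules show that it equals $\mathrm{hcom}_A$ under $\varphi$, respectively $\mathrm{coe}_{i.A}$ under $\forall i.\varphi$.

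This is part of the design of the theory [5]. The appendix lists the rules and checks (K). Presentations differ in their formulas for Glue, and our proof applies to any choice satisfying (K).

**The eliminator.** Take $C$ in $\Gamma,x{:}S^1$, a term $b:C[\mathrm{base}/x]$, and a term $l:C[\mathrm{loop}\,i/x]$ equal to $b$ under $\partial i$. There is $\mathrm{ind}(C,b,l,t):C[t/x]$, abbreviated $\mathrm{ind}(t)$, with
$$\mathrm{ind}(\mathrm{base})=b,\qquad \mathrm{ind}(\mathrm{loop}\,r)=l[r/i],\qquad \mathrm{ind}(\mathrm{hcom}^{r\to s}[\varphi](i.u))=R(C,u,\mathrm{ind}(u)),$$
where
$$R(C,u,u'):=\mathrm{com}^{r\to s}_{k.\,C[\mathrm{hcom}^{r\to k}[\varphi](i.u)/x]}[\varphi](i.u').$$

## 3. Cofibrations and types in a world

The letter $\Delta$ always denotes a world. A *renaming* $\sigma:\Delta'\to\Delta$ assigns a dimension of $\Delta'$ to each dimension variable of $\Delta$, and a variable of type $A\sigma$ to each variable $x:A$. Renamings compose and determine substitutions. We write $w$ for weakening by one variable.

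A *face* $\kappa$ of $\Delta$ is an equivalence relation on $0$, $1$ and the dimension variables that separates $0$ from $1$. Let $\mathrm{eq}(\kappa)$ be the conjunction of its equations. Replace each dimension variable by the first member of its class, listing the constants first. This gives a world $\Delta_\kappa\cong(\Delta,\mathrm{eq}(\kappa))$ and a renaming $\kappa:\Delta_\kappa\to\Delta$.

Let $\mathrm{Max}\,\varphi$ be the finite set of maximal faces (minimal relations) among those $\kappa$ for which $\varphi\kappa$ holds.

**Lemma 1.** In a world $\Delta$:

- (a) Every dimension equals exactly one of $0$, $1$ and the dimension variables.
- (b) If $\varphi\vee\psi$ holds, then $\varphi$ or $\psi$ holds. Whether a cofibration holds is decidable and is unaffected by weakening.
- (c) We have $\varphi=\bigvee_{\kappa\in\mathrm{Max}\,\varphi}\mathrm{eq}(\kappa)$. Hence an equation holds in a context $\Delta,\varphi,\Theta$ if and only if it holds in $\Delta_\kappa,\Theta\kappa$ for every $\kappa\in\mathrm{Max}\,\varphi$.

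*Proof.* Interpret the theory in Cartesian cubical sets, with the standard interval, with subobjects as cofibrations, and with a single type having a single element. A world becomes a representable cube. A cube is not the union of two proper subobjects. This also validates (D), since a cube times the interval is a cube. The interpretation distinguishes $0$, $1$ and the variables.

A split-free cofibration that is true in this interpretation holds in the syntax. This follows by induction on the cofibration, passing to the world $\Delta,i$ for $\forall i$. It gives (a) and (b) for split-free expressions.

Splits in dimensions and cofibrations can now be removed recursively. The empty split cannot occur in a world. In a binary split, first make the two conditions split-free. One of them holds, and the split equals that branch. This proves (a) and (b).

For (c), eliminate quantifiers from the inside out. A quantifier distributes over $\wedge$, and over $\vee$ by (D). The formula $\forall i.(r=s)$ is true if both sides are $i$, and is $r=s$ if neither is. Otherwise it is $\bot$, by instantiating at $0$ and $1$.

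So $\varphi$ is a disjunction of formulas $\mathrm{eq}(\kappa)$, and each of them entails $\mathrm{eq}(\kappa')$ for some $\kappa'\in\mathrm{Max}\,\varphi$. Conversely, each such $\mathrm{eq}(\kappa')$ entails $\varphi$. The last claim follows by locality. ∎

A *presentation* of a type in a world writes it as $S^1$, $\Pi_{x:A}B$, $\Sigma_{x:A}B$, $\mathrm{Path}(i.A,a_0,a_1)$, or $\mathrm{Glue}(\varphi,B,A,e)$ **with $\varphi$ failing**.

The *rank* of a type is the least depth of an expression for it. Depth counts nested type formers and splits, and ignores embedded terms. There are no type variables, so substitution does not increase rank.

**Lemma 2.** Every type in a world has exactly one presentation. Every substitution instance of its component types has smaller rank.

*Proof.* An expression of least depth is not a split, by Lemma 1. Nor is it a glue type whose cofibration holds. So it is a presentation, and its components have smaller depth.

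For uniqueness, take a type expression $E$ in any context $\Gamma$ and a substitution $\gamma:\Delta\to\Gamma$. Define a presentation $h(E,\gamma)$ by recursion on $E$:

- At a split, pass to the first branch whose condition holds under $\gamma$.
- At $\mathrm{Glue}(\varphi,B,A,e)$ with $\varphi\gamma$ holding, pass to $A$.
- Otherwise return the outer constructor and the equality classes of its arguments under $\gamma$.

Induction on $E$ gives $h(E\delta,\gamma)=h(E,\delta\gamma)$. Type equality is generated by equivalence, congruence, substitution, locality, and the collapse of Glue. Each preserves $h$, by induction on derivations. For locality, $\gamma$ satisfies one of the two conditions and never satisfies $\bot$, and the compatibility premise covers the overlap.

Thus $h(E,\mathrm{id})$ depends only on the class of $E$. On a presentation it returns that presentation. ∎

Whenever we distinguish cases on a type in a world, we use its presentation.

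## 4. Normal forms

We define three families of sets of finite trees by mutual induction:

- $\mathrm{Nt}(A)$, the normal forms of a type $A$;
- $\mathrm{Ne}(a)$, the neutral forms of a term $a$;
- $\mathrm{Nf}^\psi(a)$, the normal forms of $a$ *away from* a failing cofibration $\psi$.

The cofibration $\psi$ marks where $a$ is already known. The normal forms of $a$ are the elements of $\mathrm{Nf}(a):=\mathrm{Nf}^\bot(a)$. Trees contain only constructor names, variables, $0$, $1$ and faces. Below, $j$ is a dimension **variable** and $\kappa$ ranges over $\mathrm{Max}\,\varphi$.

| Tree | belongs to | provided |
|---|---|---|
| $S^1$ | $\mathrm{Nt}(S^1)$ | |
| $\Pi(M,N)$; likewise $\Sigma$ | $\mathrm{Nt}(\Pi_{x:A}B)$ | $M\in\mathrm{Nt}(A)$, $N\in\mathrm{Nt}(B)$ |
| $\mathrm{Path}(M,m_0,m_1)$ | $\mathrm{Nt}(\mathrm{Path}(i.A,a_0,a_1))$ | $M\in\mathrm{Nt}(A)$, $m_\varepsilon\in\mathrm{Nf}(a_\varepsilon)$ |
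| $\mathrm{Glue}(N,(M_\kappa,m_\kappa)_\kappa)$ | $\mathrm{Nt}(\mathrm{Glue}(\varphi,B,A,e))$ | $\varphi$ fails, $N\in\mathrm{Nt}(B)$, $M_\kappa\in\mathrm{Nt}(A\kappa)$, $m_\kappa\in\mathrm{Nf}(e\kappa)$ |
| $x$ | $\mathrm{Ne}(x)$ | |
| $n\,m$ | $\mathrm{Ne}(f\,a)$ | $n\in\mathrm{Ne}(f)$, $m\in\mathrm{Nf}(a)$ |
| $\mathrm{fst}\,n$; likewise $\mathrm{snd}$ | $\mathrm{Ne}(\mathrm{fst}\,p)$ | $n\in\mathrm{Ne}(p)$ |
| $n@j$ | $\mathrm{Ne}(p@j)$ | $n\in\mathrm{Ne}(p)$ |
| $\mathrm{unglue}\,n$ | $\mathrm{Ne}(\mathrm{unglue}\,g)$ | $g:\mathrm{Glue}(\varphi,\dots)$, $\varphi$ fails, $n\in\mathrm{Ne}(g)$ |
| $\mathrm{ind}(M,m,m',n)$ | $\mathrm{Ne}(\mathrm{ind}(C,b,l,t))$ | $M\in\mathrm{Nt}(C)$, $m\in\mathrm{Nf}(b)$, $m'\in\mathrm{Nf}(l)$, $n\in\mathrm{Ne}(t)$ |
| $\lambda x.m$ | $\mathrm{Nf}^\psi(f)$ | $m\in\mathrm{Nf}^\psi(f\,x)$ |
| $(m,m')$ | $\mathrm{Nf}^\psi(p)$ | $m\in\mathrm{Nf}^\psi(\mathrm{fst}\,p)$, $m'\in\mathrm{Nf}^\psi(\mathrm{snd}\,p)$ |
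| $\lambda i.m$ | $\mathrm{Nf}^\psi(p)$ | $m\in\mathrm{Nf}^{\psi\vee\partial i}(p@i)$ |
| $\mathrm{glue}((m_\kappa)_\kappa,m)$ | $\mathrm{Nf}^\psi(g)$ | $g:\mathrm{Glue}(\varphi,\dots)$, $\varphi$ fails, $m\in\mathrm{Nf}^{\psi\vee\varphi}(\mathrm{unglue}\,g)$, $m_\kappa\in\mathrm{Nf}^{\psi\kappa}(g\kappa)$; only $\kappa$ with $\psi\kappa$ failing are listed |
| $n$ | $\mathrm{Nf}^\psi(t)$ | $t:S^1$, $n\in\mathrm{Ne}(t)$ |
| $\mathrm{base}$; $\mathrm{loop}\,j$ | $\mathrm{Nf}^\psi(\mathrm{base})$; $\mathrm{Nf}^\psi(\mathrm{loop}\,j)$ | |
| $\mathrm{hcom}^{r\to s}(m,(m_\kappa)_\kappa)$ | $\mathrm{Nf}^\psi(\mathrm{hcom}_{S^1}^{r\to s}[\varphi](i.u))$ | $r=s\vee\varphi$ fails, $m\in\mathrm{Nf}(u[r/i])$, $m_\kappa\in\mathrm{Nf}(u\kappa)$ in $\Delta_\kappa,i$ |

The cofibrations $\psi\vee\partial i$ and $\psi\vee\varphi$ fail by Lemma 1. At $S^1$, the set $\mathrm{Nf}^\psi$ does not depend on $\psi$.

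For example, a variable $p:\mathrm{Path}(i.\mathrm{Glue}(\partial i,S^1,A,e),a_0,a_1)$ has normal form $\lambda i.\,\mathrm{glue}((),\mathrm{unglue}(p@i))$. The two branches are omitted because the type forces them to be $a_0$ and $a_1$. The next lemma shows that such omissions lose nothing.

**Lemma 3.** In a world:

- (a) If $\mathrm{Nt}(A)$ meets $\mathrm{Nt}(A')$, then $A=A'$.
- (b) If $\mathrm{Ne}(a)$ meets $\mathrm{Ne}(a')$, then $a$ and $a'$ have the same type and are equal.
- (c) Suppose $a,a'$ have the same type and are equal under $\psi$. If $\mathrm{Nf}^\psi(a)$ meets $\mathrm{Nf}^\psi(a')$, then $a=a'$.

*Proof.* Use simultaneous induction on the common tree. Equality under $\psi$ is automatic when $\psi=\bot$.

For (a), and for (c) at $S^1$, apply the induction hypothesis to the subtrees from left to right and use congruence. At a Glue or hcom node, the tree displays $\mathrm{Max}\,\varphi$. By Lemma 1(c), this set determines $\varphi$, and the instances on these faces determine the arguments under $\varphi$. For hcom, the subtree $m$ also determines $u$ under $i=r$.

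For (b), a variable determines its type. In an elimination, the neutral subtree determines the eliminated term and its type. Lemma 2 then determines the parameters of that type. The other subtrees determine the remaining arguments.

For (c) at Π and Σ, use the induction hypothesis and η. At a path type, $a@i$ and $a'@i$ agree under $\psi$. They agree under $\partial i$ because $a$ and $a'$ have the same endpoints. So the induction hypothesis and η apply.

At a glue type, $a\kappa=a'\kappa$ for every $\kappa\in\mathrm{Max}\,\varphi$. This holds by assumption if $\psi\kappa$ holds, and by induction otherwise. Hence $a=a'$ under $\varphi$, so $\mathrm{unglue}\,a=\mathrm{unglue}\,a'$ under $\psi\vee\varphi$. By induction this equation holds outright. Now η gives $a=a'$. ∎

## 5. Values

For each term $a$ in a world $\Delta$ we define a set $V(a)$ of *values*. The *thunks away from* $\psi$ are
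$$T^\psi(a):=\prod_{\sigma:\Delta'\to\Delta,\ \psi\sigma\text{ fails}}V(a\sigma),\qquad T(a):=T^\bot(a).$$
This is a plain product of sets, indexed by renamings. Renamings act on thunks by $\theta|_\sigma(\tau):=\theta(\sigma\tau)$. We never rename a value or a normal form.

**The circle.** For $t:S^1$, the sets $V(t)$ are generated inductively, in all worlds at once, by three clauses.

- $\mathrm{base}\in V(\mathrm{base})$, and $\mathrm{loop}\,j\in V(\mathrm{loop}\,j)$ for each variable $j$.
- $n\in V(t)$ for each $n\in\mathrm{Ne}(t)$.
- $\mathrm{hc}(r,s,\varphi,u,\theta)\in V(\mathrm{hcom}^{r\to s}[\varphi](i.u))$ whenever $r=s\vee\varphi$ fails. Here $\theta$ chooses an element $\theta(\sigma)\in V(u\sigma)$ for each renaming $\sigma:\Delta'\to(\Delta,i)$ under which $i=r\vee\varphi$ holds.

Define $q:V(t)\to\mathrm{Nf}(t)$ to be the identity in the first two clauses. In the third, put
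$$q(\mathrm{hc}(r,s,\varphi,u,\theta)):=\mathrm{hcom}^{r\to s}\big(q(\theta([r/i])),\ (q(\theta(\kappa,i)))_{\kappa\in\mathrm{Max}\,\varphi}\big),$$
where $(\kappa,i)$ is the renaming $(\Delta_\kappa,i)\to(\Delta,i)$.

**Other types.** By recursion on rank, put
$$\begin{aligned}
\Pi:&\quad V(f):=\textstyle\prod_{a:A}\big(T(a)\to V(f\,a)\big),\\
\Sigma:&\quad V(p):=V(\mathrm{fst}\,p)\times V(\mathrm{snd}\,p),\\
\mathrm{Path}:&\quad V(p):=\textstyle\prod_j V(p@j),\\
\mathrm{Glue}:&\quad V(g):=V(\mathrm{unglue}\,g).
\end{aligned}$$
Here $a$ ranges over the terms of type $A$ in $\Delta$, and $j$ over the dimension variables of $\Delta$.

**Reflection and reification.** Again by recursion on rank, define
$${\uparrow}:\mathrm{Ne}(a)\to V(a),\qquad {\downarrow}^\psi:T^\psi(a)\to\mathrm{Nf}^\psi(a)\quad(\psi\text{ failing}).$$
Write ${\downarrow}$ for ${\downarrow}^\bot$. Renamings send term variables to term variables, so each variable $x$ has a thunk $\bar x(\sigma):={\uparrow}(x\sigma)$. It satisfies $\bar x|_\sigma=\overline{x\sigma}$.

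| Type | ${\uparrow}n$ | ${\downarrow}^\psi\theta$ |
|---|---|---|
| $S^1$ | $n$ | $q(\theta(\mathrm{id}))$ |
| $\Pi$ | $(a,\alpha)\mapsto{\uparrow}(n\;{\downarrow}\alpha)$ | $\lambda x.\,{\downarrow}^\psi\big(\sigma\mapsto\theta(w\sigma)(x\sigma,\overline{x\sigma})\big)$ |
| $\Sigma$ | $({\uparrow}\mathrm{fst}\,n,\ {\uparrow}\mathrm{snd}\,n)$ | $\big({\downarrow}^\psi(\pi_1\circ\theta),\ {\downarrow}^\psi(\pi_2\circ\theta)\big)$ |
| $\mathrm{Path}$ | $j\mapsto{\uparrow}(n@j)$ | $\lambda i.\,{\downarrow}^{\psi\vee\partial i}\big(\sigma\mapsto\theta(w\sigma)(i\sigma)\big)$ |
| $\mathrm{Glue}(\varphi,\dots)$ | ${\uparrow}(\mathrm{unglue}\,n)$ | $\mathrm{glue}\big(({\downarrow}^{\psi\kappa}(\theta\vert_\kappa))_\kappa,\ {\downarrow}^{\psi\vee\varphi}\theta\big)$ |

In the path clause, $i\sigma$ is a variable because $(\partial i)\sigma$ fails.

In the glue clause, $\kappa$ ranges over the faces in $\mathrm{Max}\,\varphi$ on which $\psi$ fails. When $\varphi\sigma$ fails we have $V(g\sigma)=V((\mathrm{unglue}\,g)\sigma)$. So $\theta$ restricts to an element of $T^{\psi\vee\varphi}(\mathrm{unglue}\,g)$, as the last call requires.

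Every recursive call is at an instance of a component type, and so at smaller rank.

## 6. The model

We build a model $\mathcal M$ of the theory. Its objects are syntactic objects with extra data, and each operation acts on the syntactic part as it does in the syntax. We therefore specify only the extra data.

### 6.1 Contexts and terms

A *context* $X$ over a syntactic context $\Gamma$ has a set $X(\Delta)$ of *environments* for each world $\Delta$. These sets lie in one fixed Grothendieck universe. Each environment $\rho$ has an underlying substitution $\Delta\to\Gamma$, and $t\rho$ denotes the resulting syntactic instance of $t$. Renamings act functorially by $\rho\mapsto\rho\sigma$, over composition of substitutions.

A *substitution* $\gamma:Y\to X$ has maps $\eta\mapsto\gamma\eta$ on environments. They lie over composition and satisfy $(\gamma\eta)\sigma=\gamma(\eta\sigma)$.

The dimensions, cofibrations and true cofibrations of $X$ are those of $\Gamma$.

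A *pretype* over $X$ is a syntactic type $A$ with an **arbitrary** choice of $A\{\rho\}\in\mathrm{Nt}(A\rho)$ for each $\rho$. A *term* is a syntactic term $t$ with an **arbitrary** choice of $t\{\rho\}\in V(t\rho)$. Substitution acts by precomposition. Every term gives thunks
$$t\langle\rho\rangle:=(\sigma\mapsto t\{\rho\sigma\})\in T(t\rho),\qquad\text{with}\qquad t\langle\rho\rangle|_\sigma=t\langle\rho\sigma\rangle.$$

The empty context has one environment in each world. The extensions have the following environments:

- $X,i$ has the pairs $(\rho,r)$, with $r$ a dimension of $\Delta$.
- $X,\varphi$ has those $\rho$ for which $\varphi\rho$ holds.
- $X,x{:}A$ has the triples $(\rho,a,\alpha)$ with $a:A\rho$ and $\alpha\in T(a)$. Put $x\{\rho,a,\alpha\}:=\alpha(\mathrm{id})$, so that $x\langle\rho,a,\alpha\rangle=\alpha$.

Renamings act componentwise. The first two universal properties are immediate. For the third, suppose an assignment $\eta\mapsto\alpha_\eta\in T(t\eta)$ commutes with renamings. Then $\alpha_\eta(\sigma)=\alpha_{\eta\sigma}(\mathrm{id})$, so the assignment is $t\langle-\rangle$ for exactly one choice of $t\{-\}$.

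Pretypes and terms satisfy locality. If $\varphi\vee\psi$ holds in $X$, every environment satisfies $\varphi$ or $\psi$ by Lemma 1, so compatible choices have a unique union. If $\bot$ holds, there are no environments.

### 6.2 The basic rules

For $\rho\in X(\Delta)$, define
$$\rho^x:=(\rho w,x,\bar x)\in(X,x{:}A)(\Delta,x{:}A\rho),\qquad \rho^i:=(\rho w,i)\in(X,i)(\Delta,i).$$
The pretypes are
$$\begin{aligned}
S^1\{\rho\}&:=S^1,\\
(\Pi_{x:A}B)\{\rho\}&:=\Pi(A\{\rho\},B\{\rho^x\}),\quad\text{and likewise for }\Sigma,\\
\mathrm{Path}(i.A,a_0,a_1)\{\rho\}&:=\mathrm{Path}(A\{\rho^i\},{\downarrow}a_0\langle\rho\rangle,{\downarrow}a_1\langle\rho\rangle),\\
\mathrm{Glue}(\varphi,B,A,e)\{\rho\}&:=\begin{cases}A\{\rho\}&\text{if }\varphi\rho\text{ holds},\\ \mathrm{Glue}\big(B\{\rho\},(A\{\rho\kappa\},{\downarrow}e\langle\rho\kappa\rangle)_{\kappa\in\mathrm{Max}(\varphi\rho)}\big)&\text{otherwise.}\end{cases}
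\end{aligned}$$

**Functions and pairs.** Put
$$(\lambda x.t)\{\rho\}(a,\alpha):=t\{\rho,a,\alpha\},\qquad (f\,a)\{\rho\}:=f\{\rho\}(a\rho,a\langle\rho\rangle).$$
The β law holds by definition, and η follows from $x\langle\rho,a,\alpha\rangle=\alpha$. Pairs and projections are pointwise, so they satisfy β and η.

**Paths.** Put
$$(\lambda i.t)\{\rho\}(j):=t\{\rho,j\},\qquad (p@r)\{\rho\}:=\begin{cases}a_\varepsilon\{\rho\}&\text{if }r\rho=\varepsilon\in\{0,1\},\\ p\{\rho\}(r\rho)&\text{if }r\rho\text{ is a variable.}\end{cases}$$
The endpoint laws and η hold by definition. So does β when $r\rho$ is a variable. When $r\rho=\varepsilon$, β is the premise $t[\varepsilon/i]=a_\varepsilon$ of the abstraction rule.

**Glue.** Put
$$\mathrm{glue}(a,b)\{\rho\}:=\begin{cases}a\{\rho\}&\text{if }\varphi\rho\text{ holds},\\ b\{\rho\}&\text{otherwise,}\end{cases}\qquad (\mathrm{unglue}\,g)\{\rho\}:=\begin{cases}(e\,g)\{\rho\}&\text{if }\varphi\rho\text{ holds},\\ g\{\rho\}&\text{otherwise.}\end{cases}$$
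The three laws under $\varphi$ hold by definition. Both sides of η have value $g\{\rho\}$ in either case. The β law is immediate when $\varphi\rho$ fails. When $\varphi\rho$ holds, it follows from $e\,\mathrm{glue}(a,b)=e\,a=b$ over $X,\varphi$.

**Circle constructors.** Put $\mathrm{base}\{\rho\}:=\mathrm{base}$. Let $(\mathrm{loop}\,r)\{\rho\}$ be $\mathrm{loop}(r\rho)$ if $r\rho$ is a variable, and $\mathrm{base}$ otherwise. The boundary law is immediate.

All these operations commute with substitution. Each clause uses $\rho$ only to instantiate syntax and to evaluate operands at renamings and extensions of $\rho$. Substitutions commute with both constructions.

### 6.3 Kan operations

A *Kan structure* on a pretype $A$ over $X$ consists of:

- an operation $\mathrm{hcom}$ on $A\gamma$ for every $\gamma:Y\to X$;
- an operation $\mathrm{coe}$ on $i.A\gamma$ for every $\gamma:(Y,i)\to X$.

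These operations act on the terms of §6.1 and lie over the syntactic operations. They must satisfy the boundary equations and commute with substitutions $Y'\to Y$.

A *type* of $\mathcal M$ is a pretype with a Kan structure. Kan structures are reindexed by composing with $\gamma$. The Kan operations of $\mathcal M$ are those at $\gamma=\mathrm{id}$.

**Π, Σ, Path and Glue.** Define the operations at each $\gamma$ to be the right-hand sides of the computation rules. The basic rules hold by §§6.1–6.2, so (K) shows that these are Kan structures. It also shows that $\mathrm{Glue}(\varphi,B,A,e)=A$ over $X,\varphi$, including the Kan structures. The computation rules and substitution laws hold by construction.

**The circle.** Let coercion be the identity, and put
$$\mathrm{hcom}^{r\to s}[\varphi](i.u)\{\rho\}:=\begin{cases}u\{\rho,s\rho\}&\text{if }(r=s\vee\varphi)\rho\text{ holds},\\ \mathrm{hc}\big(r\rho,s\rho,\varphi\rho,u\rho^i,\ \sigma\mapsto u\{\rho^i\sigma\}\big)&\text{otherwise.}\end{cases}$$
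The first case gives the boundary equation. The clause commutes with substitution as in §6.2.

**Locality for types.** Suppose $\varphi\vee\psi$ holds in $X$, and we have compatible types over $X,\varphi$ and $X,\psi$. Their pretypes have a unique union.

Take $\gamma:(Y,i)\to X$ and $\eta\in Y(\Delta)$. By Lemma 1(b) in the world $\Delta,i$, the environment $\eta$ satisfies $\forall i.\varphi\gamma$ or $\forall i.\psi\gamma$. Over $Y,\forall i.\varphi\gamma$, the substitution $\gamma$ factors through $X,\varphi$, and similarly for $\psi$. So one of the two given Kan structures dictates the value of a coercion at $\eta$. They agree when both apply.

Take this as the definition. The boundary and substitution equations can be checked at one environment at a time, where they are those of a given structure. The argument for hcom is the same without the quantifier. If $\bot$ holds in $X$, then $Y$ has no environments and there is nothing to choose.

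### 6.4 The eliminator

Fix $C,b,l$ over $X$. For $\rho\in X(\Delta)$, $t:S^1$ in $\Delta$ and $v\in V(t)$, we define
$$J(\rho,v)\in V(\mathrm{ind}(C\rho,b\rho,l\rho,t))$$
by recursion on $v$. Three cases are direct:
$$J(\rho,\mathrm{base}):=b\{\rho\},\qquad J(\rho,\mathrm{loop}\,j):=l\{\rho,j\},$$
$$J(\rho,n):={\uparrow}\,\mathrm{ind}\big(C\{\rho^x\},\ {\downarrow}b\langle\rho\rangle,\ {\downarrow}l\langle\rho^i\rangle,\ n\big).$$

Now let $v=\mathrm{hc}(r,s,\varphi,u,\theta)$. Let $\mathbf y\Delta$ be the context over $\Delta$ whose environments are the renamings into $\Delta$. Then $\sigma\mapsto\rho\sigma$ is a substitution $\tilde\rho:\mathbf y\Delta\to X$.

The environments of $\mathbf y\Delta,i,(i=r\vee\varphi)$ are exactly the arguments of $\theta$. We therefore have two terms in that context, lying over $u$ and $\mathrm{ind}(u)$:
$$U\{\sigma\}:=\theta(\sigma),\qquad U'\{\sigma\}:=J(\rho w\sigma,\theta(\sigma)).$$
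Nothing needs checking here, since terms are arbitrary choices of values. Using the Kan operations of §6.3, put
$$J(\rho,v):=R(C\tilde\rho,U,U')\{\mathrm{id}\}.$$
This lies in the required set by the syntactic computation rule.

Define $\mathrm{ind}(t)\{\rho\}:=J(\rho,t\{\rho\})$. This commutes with substitution by induction on $v$, using $\widetilde{\gamma\eta}=\gamma\tilde\eta$. The base and loop rules hold by definition, together with $l=b$ under $\partial i$.

For the hcom rule, fix $\rho$.

- If $(r=s\vee\varphi)\rho$ holds, both sides have value $\mathrm{ind}(u[s/i])\{\rho\}$, by the boundary equations.
- Otherwise, $U$ and $U'$ are the reindexings of $u$ and $\mathrm{ind}(u)$ along $\tilde\rho$. Since $R$ commutes with substitution, the left side has value
$$\big(R(C,u,\mathrm{ind}(u))\tilde\rho\big)\{\mathrm{id}\}=R(C,u,\mathrm{ind}(u))\{\rho\}.$$

This completes the model. Forgetting the extra data is a morphism from $\mathcal M$ to the syntax. By initiality it has a section $[\![-]\!]$ that preserves every operation.

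## 7. Proof of the theorem

Let $\rho_\Delta\in[\![\Delta]\!](\Delta)$ be the environment over the identity that binds each variable $x$ to $\bar x$. Then $\rho_{\Delta,x:A}=\rho_\Delta^x$ and $\rho_{\Delta,i}=\rho_\Delta^i$. For types and terms in $\Delta$, put
$$\mathrm{ev}(a):=[\![a]\!]\{\rho_\Delta\},\qquad \mathrm{th}(a):=[\![a]\!]\langle\rho_\Delta\rangle,$$
$$\mathrm{nf}(a):={\downarrow}\mathrm{th}(a)\in\mathrm{Nf}(a),\qquad \mathrm{nf}(A):=[\![A]\!]\{\rho_\Delta\}\in\mathrm{Nt}(A).$$
So normal forms exist.

For a renaming $\sigma:\Delta'\to\Delta$ we have $\rho_\Delta\sigma=[\![\sigma]\!]\rho_{\Delta'}$, since both lie over $\sigma$ and bind $x$ to $\overline{x\sigma}$. Hence
$$[\![t]\!]\{\rho_\Delta\sigma\}=[\![t\sigma]\!]\{\rho_{\Delta'}\}\tag{1}$$
for every type or term $t$ in $\Delta$, and also in $\Delta,\varphi$ when $\varphi\sigma$ holds. In particular $\mathrm{th}(a)(\sigma)=\mathrm{ev}(a\sigma)$.

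The clauses of §6.2 give
$$\begin{aligned}
\mathrm{ev}(f\,a)&=\mathrm{ev}(f)(a,\mathrm{th}(a)),&\qquad \mathrm{ev}(p)&=(\mathrm{ev}(\mathrm{fst}\,p),\mathrm{ev}(\mathrm{snd}\,p)),\\
\mathrm{ev}(p@j)&=\mathrm{ev}(p)(j),& \mathrm{ev}(\mathrm{unglue}\,g)&=\mathrm{ev}(g),
\end{aligned}\tag{2}$$
where $j$ is a variable and the cofibration of the glue type fails.

**Lemma 4.**

- (a) If $M\in\mathrm{Nt}(A)$, then $\mathrm{nf}(A)=M$.
- (b) If $n\in\mathrm{Ne}(a)$, then $\mathrm{ev}(a)={\uparrow}n$.
- (c) If $m\in\mathrm{Nf}^\psi(a)$, then ${\downarrow}^\psi\mathrm{th}(a)=m$, with the thunk restricted to $T^\psi(a)$.

*Proof.* Use simultaneous induction on the rules of §4.

(a) Unfold the pretype clause of §6.2. By (1), each subtree it produces is $\mathrm{nf}$ of the corresponding premise. Apply the induction hypothesis.

(b) For a variable, $\mathrm{ev}(x)=\bar x(\mathrm{id})={\uparrow}x$. For an application, (2) and the induction hypothesis give
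$$\mathrm{ev}(f\,a)=({\uparrow}n)(a,\mathrm{th}(a))={\uparrow}(n\;{\downarrow}\mathrm{th}(a))={\uparrow}(n\,m).$$
For projections, $n@j$ and $\mathrm{unglue}\,n$, combine (2) with the corresponding clause of ${\uparrow}$.

For the eliminator, the induction hypothesis gives $\mathrm{ev}(t)=n$. Hence
$$\mathrm{ev}(\mathrm{ind}(t))=J(\rho_\Delta,n)={\uparrow}\,\mathrm{ind}(\mathrm{nf}(C),\mathrm{nf}(b),\mathrm{nf}(l),n),$$
and the induction hypothesis identifies the other three subtrees.

(c) Apply (1) and (2) at each renaming. They show that the recursive calls of ${\downarrow}^\psi\mathrm{th}(a)$ receive the restrictions of these thunks:

- at Π, $\mathrm{th}(a\,x)$;
- at Σ, $\mathrm{th}(\mathrm{fst}\,a)$ and $\mathrm{th}(\mathrm{snd}\,a)$;
- at Path, $\mathrm{th}(a@i)$;
- at Glue, $\mathrm{th}(a\kappa)$ and $\mathrm{th}(\mathrm{unglue}\,a)$.

These are exactly the premises of the rule, with the same cofibrations, so the induction hypothesis applies.

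At $S^1$ we must show $q(\mathrm{ev}(a))=m$. This is immediate for base and $\mathrm{loop}\,j$, and follows from (b) for a neutral. For hcom, (1) gives
$$\mathrm{ev}(a)=\mathrm{hc}(r,s,\varphi,u,\ \sigma\mapsto\mathrm{ev}(u\sigma)).$$
Its image under $q$ is $\mathrm{hcom}^{r\to s}(\mathrm{nf}(u[r/i]),(\mathrm{nf}(u\kappa))_\kappa)$, which is $m$ by induction. ∎

**Part 1.** Existence was shown above. Lemma 4 gives uniqueness.

**Part 2.** The function $\mathrm{nf}$ is defined on equality classes, so equal objects have identical normal forms. Lemma 3 gives the converse. By Lemma 4, every normal form is in the image of $\mathrm{nf}$.

**Part 3.** Derivable judgments are recursively enumerable. By Lemma 1, failure of a cofibration is decidable and $\mathrm{Max}\,\varphi$ is computable. So we can enumerate derivations of $m\in\mathrm{Nf}(a)$, representing each class by an expression. Searching for one computes $\mathrm{nf}(a)$, and the search terminates by part 1. The same holds for types.

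In a world, comparing trees now decides equality, and Lemma 2 gives injectivity.

Any other context has the form $\Delta,\varphi,\Theta$. Lemma 1(c) reduces equations there to equations in the finitely many contexts $\Delta_\kappa,\Theta\kappa$. Each has one fewer cofibration hypothesis. The same reduction applies with a further bound variable, as needed for the components of Π, Σ and Path. Decidability and injectivity follow by induction on the number of cofibration hypotheses. ∎

## Appendix. The Kan computation rules and property (K)

These are the standard constructions [5, 6], included to make the definition of the theory self-contained. In each case $H$ is the right-hand side for $\mathrm{hcom}^{r\to s}[\varphi](i.u)$, and $Q$ is the right-hand side for $\mathrm{coe}^{r\to s}t$. For $Q$, the components of the type may depend on $i$.

**Π.** With $x_k:=\mathrm{coe}_{i.A}^{s\to k}x$,
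$$H=\lambda x.\,\mathrm{hcom}_B^{r\to s}[\varphi](i.\,u\,x),\qquad Q=\lambda x.\,\mathrm{coe}_{i.B[x_i/x]}^{r\to s}(t\,x_r).$$

**Σ.** With $a_k:=\mathrm{hcom}_A^{r\to k}[\varphi](i.\,\mathrm{fst}\,u)$ and $c_k:=\mathrm{coe}_{i.A}^{r\to k}(\mathrm{fst}\,t)$,
$$H=\big(a_s,\ \mathrm{com}_{k.B[a_k/x]}^{r\to s}[\varphi](i.\,\mathrm{snd}\,u)\big),\qquad Q=\big(c_s,\ \mathrm{coe}_{i.B[c_i/x]}^{r\to s}(\mathrm{snd}\,t)\big).$$

**$\mathrm{Path}(j.A,a_0,a_1)$.**
$$H=\lambda j.\,\mathrm{hcom}_A^{r\to s}[\varphi\vee\partial j]\big(i.[i=r\vee\varphi\mapsto u@j,\ j=0\mapsto a_0,\ j=1\mapsto a_1]\big),$$
$$Q=\lambda j.\,\mathrm{com}_{i.A}^{r\to s}[\partial j]\big(i.[i=r\mapsto t@j,\ j=0\mapsto a_0,\ j=1\mapsto a_1]\big).$$

Typing uses $x_s=x$, $c_r=\mathrm{fst}\,t$, the equation $a_i=\mathrm{fst}\,u$ under $i=r\vee\varphi$, and the endpoint laws. In all three cases, the boundary equations and η give $H=u[s/i]$ under $r=s\vee\varphi$, and $Q=t$ under $r=s$.

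**$\mathrm{Glue}(\psi,B,A,e)$, composition.** Under $\psi$, let $a_k:=\mathrm{hcom}_A^{r\to k}[\varphi](i.u)$. Put
$$H=\mathrm{glue}\Big(a_s,\ \mathrm{hcom}_B^{r\to s}[\varphi\vee\psi]\big(i.[i=r\vee\varphi\mapsto\mathrm{unglue}\,u,\ \psi\mapsto e\,a_i]\big)\Big).$$
The branches agree because $a_i=u$ on their overlap. Under $\psi$ the second component is $e\,a_s$, so $H$ is well typed and equals $a_s$ there. Under $r=s\vee\varphi$ it equals $u[s/i]$ by η.

**$\mathrm{Glue}(\psi,B,A,e)$, coercion.** A prime denotes the substitution $[s/i]$. Let $\delta:=\forall i.\psi$, and under $\delta$ let $c_k:=\mathrm{coe}_{i.A}^{r\to k}t$. Put
$$b:=\mathrm{com}_{i.B}^{r\to s}[\delta]\big(i.[i=r\mapsto\mathrm{unglue}\,t,\ \delta\mapsto e\,c_i]\big).$$
The branches agree because $c_r=t$. We have $b=\mathrm{unglue}\,t$ under $r=s$, and $b=e'c_s$ under $\delta$.

Under $\psi'$, consider the fibre $F:=\Sigma_{a:A'}\mathrm{Path}(\_.B',e'a,b)$. It has Kan operations by the preceding cases. The equivalence supplies a centre $o:F$ and paths $h\,y$ from $o$ to each $y:F$. Under $r=s\vee\delta$, the equations for $b$ give an element of $F$,
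$$y:=[r=s\mapsto(t,\lambda\_.b),\ \delta\mapsto(c_s,\lambda\_.b)].$$
Extend it to all of $\psi'$ by
$$z:=\mathrm{hcom}_F^{0\to1}[r=s\vee\delta]\big(k.[k=0\mapsto o,\ r=s\vee\delta\mapsto(h\,y)@k]\big).$$
Finally, put
$$Q=\mathrm{glue}\Big(\mathrm{fst}\,z,\ \mathrm{hcom}_{B'}^{1\to0}[\psi'\vee r=s]\big(k.[k=1\vee r=s\mapsto b,\ \psi'\mapsto(\mathrm{snd}\,z)@k]\big)\Big).$$
The branches agree because $\mathrm{snd}\,z$ ends at $b$ and is constant under $r=s$. Under $\psi'$ the second component is $(\mathrm{snd}\,z)@0=e'(\mathrm{fst}\,z)$, so $Q$ is well typed. Under $r=s$ it equals $\mathrm{glue}(t,\mathrm{unglue}\,t)=t$. Under $\delta$ it equals $\mathrm{fst}\,z=c_s$. This proves (K).
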